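# A half-page proof of finite checking for the lonely runner conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis, Santos and Schymura proved that if the lonely runner conjecture holds for $n-1$ speeds, then it holds for all positive integer speeds $v_1,\dots,v_n$ with greatest common divisor $1$ and $\sum_S\gcd(v_i:i\in S)>\binom{n+1}{2}^{n-1}$. We prove exactly this statement using only the pigeonhole principle, a vertex of a polygon, and rounding to the nearest integer. Two independent supplements treat the shifted version and, assuming all lower cases of the conjecture, reduce the bound from $n^{2n+o(n)}$ to $n^{n+o(n)}$.

## 1. Introduction

Write $\|\alpha\|$ for the distance from $\alpha\in\mathbb R$ to the nearest integer. The lonely runner conjecture of Wills and Cusick for $k$ speeds, that is, for $k+1$ runners, is the following statement.

> **LRC($k$).** For every set $U$ of at most $k$ positive rationals there is $s\in\mathbb R$ with $\|su\|\ge \frac1{k+1}$ for all $u\in U$.

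This is equivalent to the usual statement for exactly $k$ distinct positive integers: clear denominators and, if necessary, add speeds.

For $v\in\mathbb Z_{>0}^n$ and $S\subseteq[n]=\{1,\dots,n\}$, put $v_S=\gcd(v_i:i\in S)$, with $v_\varnothing=0$. Call $v$ *primitive* if $v_{[n]}=1$.

**Theorem 1** (Malikiosis, Santos and Schymura [MSS, Theorem A]). *Let $n\ge2$ and assume* LRC($n-1$). *If $v\in\mathbb Z_{>0}^n$ is primitive and*

$$\sum_{S\subseteq[n]}v_S>\binom{n+1}{2}^{n-1},\tag{1}$$

*then there is $T\in\mathbb R$ with $\|Tv_i\|\ge\frac1{n+1}$ for all $i$.*

### Previous work

Tao [T] obtained the first finite-checking bound, $n^{O(n^2)}$. Giri and Kravitz [GK] obtained a bound of about $n^{5n/2}$ from a quantitative Kronecker theorem and a lemma on subtori, a special case of which is in [BHK].

I know of two proofs of Theorem 1 itself. The original proof has five ingredients:

- **(a)** the translation of the conjecture into a statement about lattice zonotopes [HM];
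- **(b)** the lattice-point formula for zonotopes and a lemma on greatest common divisors of minors, which together identify $\sum_S v_S$ as a lattice-point count [MSS, §2.1];
- **(c)** a pigeonhole argument on residues of lattice points, taken from [BHW];
- **(d)** the theorem that a projection of a lonely runner zonotope contains a suitably centred lonely runner zonotope, proved by about three pages of determinant calculations [MSS, Theorem 3.1];
- **(e)** a convexity argument that lifts a lattice point from the projection.

Blanco, Criado and Santos [BCS] gave a more transparent proof using *coloopless* zonotopes. It is the simplest previous proof I know. It retains (a), (b), (c) and (e). In place of (d), it shows that coloopless zonotopes are closed under projection and that each contains a lonely runner zonotope with the same centre.

Under the stronger hypothesis that LRC($k$) holds for *all* $k<n$, Allikvere [A, §3] proved that a primitive counterexample satisfies $\sum_i v_i<(n+1)!\,n!/2^n=n^{2n+o(n)}$. He also proved a sharper bound subject to a numerical condition on $n$, and used it for $n=13,14$.

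### What is new

The main contribution is the proof of Theorem 1 in Section 2. It has the same hypothesis and the same bound as the original, and it invokes no result from the papers above. It follows the plan of [MSS] and [GK]: find a short vector, pass to $n-1$ speeds, and round. Two observations remove the machinery.

1. **The sum in (1) counts moments of time.** Mark $\ell$ equally spaced points on the track, including the start. There are $\ell v_S$ times per period at which all runners in $S$ stand on marks. Applying the pigeonhole principle to these times eliminates (a) and (b).
2. **A vertex supplies the smaller instance.** In a plane containing $v$, a vertex of the region $\{u:u_i\ge1\text{ for all }i\}$ has positive coordinates, two of which are equal. This replaces (d), its counterpart in [BCS], and the slope-ordering argument of [GK, Lemma 3.3].

Ingredient (e) then becomes the rounding of one real number, as in the rank-one case of [A, §3].

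Section 3 adapts the proof to the shifted version [MSS, Theorem B]. Section 4 proves the bound $n^{n+o(n)}$ under Allikvere's hypothesis, which to my knowledge is new. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Put $\ell=\binom{n+1}2$. Congruences between vectors are modulo $\mathbb Z^n$.

**Step 1: pigeonhole.** Consider the pairs $(S,t)$ in which $S\subseteq[n]$ is nonempty and $t\in[0,1)$ is an integer multiple of $1/(\ell v_S)$. By (1), their number is $\ell\sum_S v_S>\ell^n$. For each pair we have $tv_i\in\frac1\ell\mathbb Z$ for $i\in S$, so we can write

$$tv=z+y,\qquad z\in\tfrac1\ell\mathbb Z^n,\qquad y_i=0\ \ (i\in S),\qquad 0<y_i\le\tfrac1\ell\ \ (i\notin S).$$

There are only $\ell^n$ possible classes of $z$, so two different pairs $(S,t)$ and $(S',t')$ have $z\equiv z'$. Put $\tau=t-t'$ and $x=y-y'\in\mathbb Q^n$. Then

$$x\equiv\tau v\qquad\text{and}\qquad |x_i|\le\tfrac1\ell\ \text{ for all }i.\tag{2}$$

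We have $x\ne0$. Otherwise $S=S'$ and $\tau v\in\mathbb Z^n$, so $\tau\in\mathbb Z$ by primitivity, and hence $t=t'$. Moreover, $x_i\le0$ for $i\in S$ and $x_i\ge0$ for $i\in S'$. Since all coordinates of $v$ are positive, $x$ and $v$ are linearly independent.

**Step 2: take a vertex.** The polygonal region

$$\{(a,b)\in\mathbb R^2:\ av_i+bx_i\ge1\text{ for all }i\}$$

contains $(1,0)$. It contains no line, because the direction $(a,b)$ of such a line would satisfy $av+bx=0$. So it has a vertex $(a,b)$, which is rational, and at which at least two of the inequalities are equalities. The coordinates of $u=av+bx$ are therefore positive rationals taking at most $n-1$ distinct values. By LRC($n-1$), there is $s\in\mathbb R$ with $\|su_i\|\ge\frac1n$ for all $i$.

**Step 3: round.** Choose an integer $m$ with $|m-sb|\le\frac12$, and put $T=sa+m\tau$. By (2),

$$Tv\equiv sav+mx=su+(m-sb)x.\tag{3}$$

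Hence, for every $i$,

$$\|Tv_i\|\ge\|su_i\|-\frac{|x_i|}2\ge\frac1n-\frac1{2\ell}=\frac1{n+1}.\qquad\blacksquare$$

**Remark 1 (the picture).** Cut the torus $\mathbb R^n/\mathbb Z^n$ into $\ell^n$ closed cubes. A pair $(S,t)$ records that the orbit $t\mapsto tv$ enters a cube at time $t$, at a point lying on exactly those lower facets indexed by $S$. So (1) says that there are more entries than cubes. Some cube is entered twice, and $x$ joins the two entry points.

**Remark 2 (other constants).** The particular values $\ell=\binom{n+1}2$ and $\frac1n$ matter only in the last equality. Suppose that LRC($n-1$) holds with a constant $\gamma$ in place of $\frac1n$, and that $v$ is primitive with $\sum_Sv_S>\ell^{n-1}$ for some positive integer $\ell$. The same proof gives $T$ with $\|Tv_i\|\ge\gamma-\frac1{2\ell}$ for all $i$. This recovers the extension to arbitrary $\ell$ noted in [BCS].

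## 3. The shifted version

Let sLRC($k$) be the following statement: for all nonzero rationals $u_1,\dots,u_k$ with distinct absolute values and all $\sigma\in\mathbb R^k$, there is $s$ with $\|\sigma_i+su_i\|\ge\frac1{k+1}$ for all $i$. By sign changes and scaling, this is equivalent to the case of distinct positive integers.

Let LVP($n$), the *lonely vector property* of [MSS], be the following statement: if $p_1,\dots,p_n\in\mathbb Q^2$ are nonzero, not all parallel, and no two are equal or opposite, then one of the $n^2$ vectors $p_i$ and $p_i\pm p_j$ ($i<j$) is parallel to none of the others.

Both statements hold in small cases and fail in general [BCS]. They are the hypotheses of the second theorem of [MSS], for which only Step 2 has to change.

**Theorem 2** ([MSS, Theorem B]). *Let $n\ge2$ and assume* sLRC($n-1$) *and* LVP($n$). *Let $v\in\mathbb Z_{>0}^n$ be primitive, have distinct coordinates, and satisfy* (1). *Then for every $\sigma\in\mathbb R^n$ there is $T$ with $\|\sigma_i+Tv_i\|\ge\frac1{n+1}$ for all $i$.*

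*Proof.* Take $x$ and $\tau$ from Step 1, and apply LVP($n$) to $p_i=(v_i,x_i)$. Let $(a,b)\in\mathbb Q^2\setminus\{0\}$ be orthogonal to the resulting lonely vector, and put $u=av+bx$. Exactly one of the numbers $u_i$ and $u_i\pm u_j$ ($i<j$) vanishes.

By moving the origin of time, we may add any real multiple of $v$ to $\sigma$. If $u_i=0$, use this to arrange $\sigma_i=\frac12$. If $u_i\pm u_j=0$, arrange $\sigma_i\pm\sigma_j=0$ with the same sign, which is possible because $v_i\pm v_j\neq0$.

In either case the $u_k$ with $k\ne i$ are nonzero and have distinct absolute values. So there is $s$ with $\|\sigma_k+su_k\|\ge\frac1n$ for all $k\ne i$. By our normalization of $\sigma$, this also holds for $k=i$. Now apply Step 3 with $\sigma$ added to both sides of (3). $\blacksquare$

## 4. Halving the exponent when all lower cases are known

Step 2 works unchanged in subspaces of any dimension. Combined with a deep theorem on lattices, it gives a much smaller bound for large $n$. Here $|\cdot|$ is the Euclidean norm.

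**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $n\ge2$ and assume* LRC($k$) *for all $k<n$. If $v\in\mathbb Z_{>0}^n$ is primitive and*

$$|v|>\bigl(Cn\log^{3/2}n\bigr)^{n-1},$$

*then there is $T$ with $\|Tv_i\|>\frac1{n+1}$ for all $i$.*

Since $\sum_Sv_S\le2^n|v|$, this replaces the right side of (1) by $n^{n+o(n)}$, at the price of the stronger hypothesis. The gain is asymptotic, and I claim no improvement on [A] for small $n$. The idea of using all lower cases, in subspaces of every dimension, is taken from [A].

We use the following result, in which the determinant of a lattice is its covolume in its own span.

**Reverse Minkowski theorem** (Regev and Stephens-Davidowitz [RS]). *There is an absolute constant $C_0$ such that the following holds for $n\ge2$ and $\theta=C_0\log n$. If every sublattice of a lattice $\Gamma\subset\mathbb R^n$ has determinant at least $1$, then $\sum_{m\in\Gamma}e^{-\pi\theta^2|m|^2}\le\frac32$.*

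Put $\delta=\sqrt{\log(7n)/\pi}$ and $D=\theta\delta=O(\log^{3/2}n)$. The next lemma is a standard application of Banaszczyk's Gaussian method [B].

**Lemma 4.** *Let $\Gamma\subset\mathbb R^n$ be a lattice with span $E$ and dual lattice $\Gamma^*\subset E$, and let $R>0$. Suppose that, for each $r$, every sublattice of rank $r$ has determinant at least $R^r$. Then for every $y\in E$ there is $g\in\Gamma^*$ with $|g_i-y_i|<D/R$ for all $i$.*

*Proof.* By scaling, assume $R=\theta$, so that $D/R=\delta$. The theorem above, applied to $\Gamma/\theta$, gives $\sum_{m\in\Gamma\setminus\{0\}}e^{-\pi|m|^2}\le\frac12$. By Poisson summation, for every $y\in E$,

$$f(y):=\sum_{g\in\Gamma^*}e^{-\pi|g-y|^2}=\det\Gamma\sum_{m\in\Gamma}e^{-\pi|m|^2}\cos(2\pi\, m\cdot y).$$

Thus $\frac12\det\Gamma\le f\le\frac32\det\Gamma$ on $E$.

Fix $y$. Choose $g\in\Gamma^*$ with probability $e^{-\pi|g-y|^2}/f(y)$, and put $X=g-y$. Completing the square gives, for $h\in E$,

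$$\mathbb E\,e^{2\pi h\cdot X}=e^{\pi|h|^2}\frac{f(y+h)}{f(y)}\le3e^{\pi|h|^2}.$$

Let $h$ be the orthogonal projection of $\pm\delta e_i$ onto $E$. Then $h\cdot X=\pm\delta X_i$ and $|h|\le\delta$, so Markov's inequality gives

$$\Pr(\pm X_i\ge\delta)\le3e^{-\pi\delta^2}=\frac3{7n}.$$

These $2n$ events have total probability at most $\frac67$, so some $g$ avoids them all. $\blacksquare$

*Proof of Theorem 3.* Let $\Lambda=\mathbb Z^n\cap v^\perp$. We use two standard facts. First, $\det\Lambda=|v|$, because $v$ is primitive. Second, $\Lambda^*$ is the orthogonal projection of $\mathbb Z^n$ onto $v^\perp$, so $\Lambda^*\subset\mathbb Z^n+\mathbb Rv$.

Define $R_1<\dots<R_{n-1}$ by

$$\frac D{R_k}=\frac1{k+1}-\frac1{n+1}=\frac{n-k}{(k+1)(n+1)}.$$

Then $R_1\cdots R_{n-1}=n\bigl((n+1)D\bigr)^{n-1}\le(4nD)^{n-1}$. For a suitable $C$, this is less than $|v|$.

Choose a sublattice $M\subseteq\Lambda$ that minimizes

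$$\frac{\det M}{R_1\cdots R_{\operatorname{rank}M}},$$

where the zero lattice has ratio $1$. The minimum exists because squared determinants are positive integers. Every sublattice of rank $n-1$ has ratio greater than $1$, so $M$ has rank $k-1$ for some $1\le k\le n-1$. Minimality also gives $M=\Lambda\cap\operatorname{span}M$.

Let $W=M^\perp$, a rational subspace of dimension $n-k+1$ containing $v$. Let $\Gamma$ be the orthogonal projection of $\Lambda$ onto $W$. It is a lattice spanning $E=W\cap v^\perp$, and $\Gamma^*=\Lambda^*\cap E$.

A sublattice $\Gamma'\subseteq\Gamma$ of rank $r$ has a preimage in $\Lambda$ of rank $k-1+r$ and determinant $\det M\cdot\det\Gamma'$. By the minimality of $M$,

$$\det\Gamma'\ge R_k\cdots R_{k+r-1}\ge R_k^{\,r}.$$

So Lemma 4 applies to $\Gamma$ with $R=R_k$.

As in Step 2, the polyhedron $\{u\in W:u_i\ge1\text{ for all }i\}$ contains $v$ and contains no line, so it has a rational vertex $u$. At least $\dim W=n-k+1$ coordinates of $u$ equal $1$, so its coordinates take at most $k$ distinct values. By LRC($k$), there is $s$ with $\|su_i\|\ge\frac1{k+1}$ for all $i$.

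Write $su=cv+y$ with $c\in\mathbb R$ and $y\in E$, and take $g\in\Gamma^*$ from Lemma 4. Since $g\in\mathbb Z^n+\mathbb Rv$, there is $T$ with

$$Tv\equiv cv+g=su+(g-y).$$

Therefore $\|Tv_i\|>\frac1{k+1}-\frac D{R_k}=\frac1{n+1}$ for all $i$. $\blacksquare$

## References

[A] J. Allikvere, *Fourteen and fifteen lonely runners*, arXiv:2609.02604 (2026).

[B] W. Banaszczyk, *Inequalities for convex bodies and polar reciprocal lattices in $\mathbb R^n$*, Discrete Comput. Geom. 13 (1995), 217–231.

[BCS] M. Blanco, F. Criado and F. Santos, *Coloopless zonotopes and counterexamples to the Shifted Lonely Runner Conjecture*, arXiv:2603.24784 (2026).

[BHK] T. Bohman, R. Holzman and D. Kleitman, *Six lonely runners*, Electron. J. Combin. 8(2) (2001), R3.

[BHW] U. Betke, M. Henk and J. M. Wills, *Successive-minima-type inequalities*, Discrete Comput. Geom. 9 (1993), 165–175.

[GK] V. Giri and N. Kravitz, *The structure of Lonely Runner spectra*, Math. Proc. Cambridge Philos. Soc. 180 (2026), 343–361; arXiv:2304.01462.

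[HM] M. Henze and R. D. Malikiosis, *On the covering radius of lattice zonotopes and its relation to view-obstructions and the lonely runner conjecture*, Aequationes Math. 91 (2017), 331–352.

[MSS] R. D. Malikiosis, F. Santos and M. Schymura, *Linearly exponential checking is enough for the lonely runner conjecture and some of its variants*, Forum Math. Sigma 13 (2025), e164; arXiv:2411.06903.

[RS] O. Regev and N. Stephens-Davidowitz, *A reverse Minkowski theorem*, Ann. of Math. (2) 199 (2024), 1–49.

[T] T. Tao, *Some remarks on the lonely runner conjecture*, Contrib. Discrete Math. 13(2) (2018), 1–31.
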